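\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}{{\rm alg}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\cn}{\tilde{c}_1}

\begin{document}

\title[Cobordism modulo algebraic equivalence]{A short proof of the Krishna--Park theorem on cobordism modulo algebraic equivalence}
\author{Claude}
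\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Krishna and Park on algebraic cobordism modulo algebraic equivalence. Both of their models are identified with the cokernel of one operator on ordinary cobordism, a first Chern class followed by a push-forward. The identification uses Bertini's theorem once, and the remaining properties pass formally to the cokernel.

We also determine exactly when their comparison with finite coefficients holds. It holds over algebraically closed fields and can fail over $\mathbb{Q}$ and $\mathbb{R}$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Levine and Morel \cite{LM} constructed a universal oriented homology theory of schemes, the algebraic cobordism $\Omega_*$. Levine and Pandharipande \cite{LP} presented the same groups by double-point degenerations over $\bP^1$. They suggested in \cite[\S~11.2]{LP} that allowing arbitrary base curves should give a theory $\omega_*^{\alg}$ modulo algebraic equivalence.

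Krishna and Park \cite{KP} carried this out. They introduced a second theory $\Omega_*^{\alg}$, in which algebraically equivalent line bundles are identified, compared it with $\omega_*^{\alg}$, and established its formal properties. Our aim is a short proof of their main result \cite[Theorem~1.1]{KP}.

We work over a field $k$ of characteristic zero. We write $\Sch_k$ for the separated $k$-schemes of finite type, $\Sm_k$ for the smooth quasi-projective ones, and $\bL_*$ for the Lazard ring. A \emph{pointed curve} $(C,p,q)$ is a smooth connected projective curve $C$ with two points $p,q\in C(k)$. The other terms are defined in \S~\ref{sec:recall}.

\begin{theorem}\label{thm:main}
For $X\in\Sch_k$, the rule $[Y\to X]\mapsto[Y\to X]$ defines a natural isomorphism $\omega_*^{\alg}(X)\simeq\Omega_*^{\alg}(X)$. Moreover:

\emph{(1)} $\Omega_*^{\alg}$ is an oriented Borel--Moore homology theory on $\Sch_k$, and its restriction $\Omega^*_{\alg}$ to $\Sm_k$ is an oriented cohomology theory. Both respect algebraic equivalence.

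\emph{(2)} Localization, homotopy invariance and the projective bundle formula hold for $\Omega_*^{\alg}$.

\emph{(3)} Each theory in \emph{(1)} is universal among the theories of its kind that respect algebraic equivalence.

\emph{(4)} For $X\in\Sch_k$, there are natural isomorphisms
\[
\Omega_*^{\alg}(X)\otimes_{\bL_*}\Z\simeq\CH_*^{\alg}(X),\qquad
\Omega_*^{\alg}(X)\otimes_{\bL_*}\Z[\beta^{\pm1}]\simeq G_0^{\rm semi}(X)[\beta^{\pm1}].
\]

\emph{(5)} Let $m\geq1$. The map $\Omega_*(X)\otimes\Z/m\to\Omega_*^{\alg}(X)\otimes\Z/m$ is an isomorphism for all $X\in\Sch_k$ if and only if $O_C(p-q)$ is an $m$-th power in $\Pic(C)$ for every pointed curve. This is always so when $k$ is algebraically closed.
\end{theorem}

The comparison and parts (1)--(4) have the same generality as in \cite{KP}. Part (5) is stated there with no condition on $k$, and \emph{in that form it is false}: see Example~\ref{ex:counter}. The proof of \cite[Theorem~8.4]{KP} uses the divisibility of $\Pic^0(C)(k)$, which can fail over a non-closed field. We prove the assertion for every pair $(k,m)$ for which it is true.

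The proof in \cite{KP} presents $\omega_*^{\alg}(X)$ as the cokernel of differences of Gysin maps $\Omega_{*+1}(X\times C)\to\Omega_*(X)$. This takes a transversality theorem, resolution of singularities and of indeterminacies, a blow-up formula and induction on $\dim X$ \cite[\S~5]{KP}. The Gysin maps of $\Omega_*^{\alg}$ are then built from intersections with pseudo-divisors and deformation to the normal bundle \cite[\S\S~7, 11]{KP}. We know of no other proof. Later work has treated numerical equivalence \cite{BP}, quoting this presentation, and semi-topological cobordism of complex varieties \cite{Heller,KP2}.

We make two changes. First, we replace the Gysin map at $t\in C(k)$ by
\[
\sigma_t=pr_{X*}\circ\cn(pr_C^*O_C(t)).
\]
This operator has an explicit value on every cobordism cycle, however singular $X$ may be. It commutes with all operations of $\Omega_*$, so nothing has to be constructed a second time. Second, we compare the relations by a circle of three inclusions. The only general position argument then takes place on $Y\times C$, where $Y$ is the smooth source of a cycle. Together these changes remove all the steps listed above. As in \cite{KP}, the ordinary theory $\Omega_*$ is taken as known. The facts we quote about it are collected in Theorem~\ref{thm:input}, and none of them involves algebraic equivalence. No result of \cite{KP} is used.

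Several ideas are borrowed. Deducing (2) and (4) from a cokernel presentation, and (5) from divisibility on a curve, is the strategy of \cite{KP}. The classes \eqref{eq:gen} and their link with double-point relations also appear there, in the proofs of Theorems 8.4 and 10.3. Removing line bundles by the formal group law and Bertini's theorem is a device of \cite[\S~2.5]{LM}, and our check of the axiom (CD) follows the cell argument of \cite[\S~5.2]{LM}. Lemma~\ref{lem:natural} is modelled on the treatment of Chow groups in \cite[Chapter~10]{Fulton}.

In \S~\ref{sec:recall} we fix the definitions and state the quoted results. The comparison is proved in \S~\ref{sec:comparison}, parts (1)--(3) in \S~\ref{sec:OBM}, and parts (4) and (5) in \S~\ref{sec:coeff}.

\section{Oriented theories and cobordism cycles}\label{sec:recall}

This section contains only definitions and known results.

\subsection{Oriented theories}
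An \emph{oriented Borel--Moore homology theory} $A_*$ on $\Sch_k$ \cite[Definition~5.1.3]{LM} assigns graded groups to schemes, additively for disjoint unions. It has functorial projective push-forwards, l.c.i.\ pull-backs, and a commutative, associative, unital external product. For a line bundle $L$ with zero section $s$, one puts $\cn(L)=s^*s_*$. The axioms are as follows.
\begin{itemize}
\item[(BM1)] Pull-backs are functorial.
\item[(BM2)] $g^*f_*=f'_*g'^*$ in a Tor-independent Cartesian square with $f$ projective and $g$ l.c.i.
\item[(BM3)] Products commute with push-forwards and pull-backs.
\item[(EH)] Pull-back to a torsor under a vector bundle is bijective.
\item[(PB)] For $V$ of rank $n+1$ on $X$ and $\rho\colon\bP(V)\to X$, the maps $\cn(O(1))^j\rho^*$ give an isomorphism $\bigoplus_{j=0}^nA_{*+j-n}(X)\to A_*(\bP(V))$.
\item[(CD)] Let $E=\sum_in_i\,pr_i^*(\bP^{N-1})$ on $W=(\bP^N)^r$, where $n_i\geq0$ and $\bP^{N-1}$ is the last coordinate hyperplane. Then $A_*(E)\to A_*(W)$ is injective.
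\end{itemize}
For $g$ l.c.i., (BM1) and (BM2) applied to the zero section give
\begin{equation}\label{eq:c1pull}
g^*\circ\cn(L)=\cn(g^*L)\circ g^*.
\end{equation}
Restricted to $\Sm_k$ and graded by codimension, $A_*$ is an oriented cohomology theory $A^*$ \cite[Definition~1.1.2, \S~5.2]{LM}. There the pull-backs are ring homomorphisms, and $\cn(L)$ is multiplication by $c_1(L)=\cn(L)(1)$.

For a line bundle $\sL$ on $X\times C$, let $\sL_t$ be its restriction along the inclusion $i_t\colon X=X\times\{t\}\to X\times C$. Line bundles $L,M$ on $X$ are \emph{algebraically equivalent}, written $L\sim M$, if $L\simeq\sL_p$ and $M\simeq\sL_q$ for some pointed curve and some $\sL$. A theory of either kind \emph{respects algebraic equivalence} if $L\sim M$ implies $\cn(L)=\cn(M)$.

The groups $\CH_*^{\alg}(X)$ and $G_0^{\rm semi}(X)$ are the quotients of $\CH_*(X)$ and $G_0(X)$ by the images of $i_p^*-i_q^*$ for all pointed curves. For Chow groups, allowing all smooth parameter varieties gives the same quotient \cite[Proposition~2.14]{ACV}.

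\subsection{The groups $\Omega_*^{\alg}$}
A \emph{cobordism cycle} $[f\colon Y\to X,L_1,\dots,L_r]$ consists of an integral $Y\in\Sm_k$, a projective morphism $f$ and line bundles $L_i$ on $Y$, up to isomorphism and reordering. Its degree is $\dim Y-r$. A disconnected $Y$ stands for the sum over its components. Push-forward is composition, smooth pull-back is base change, and external products are products of cycles. The operator $\cn(L)$ appends $f^*L$ to the list.

The group $\Omega_*(X)$ is the free $\bL_*$-module on these cycles modulo the following relations \cite[\S~2.4]{LM}, where $F$ is the universal formal group law.
\begin{itemize}
\item[(Dim)] A cycle vanishes if more than $\dim Z$ of its line bundles are pulled back along a smooth morphism $Y\to Z$ in $\Sm_k$.
\item[(Sect)] For a smooth, possibly empty, divisor $Z\subset Y$,
\[
[Y\to X,L_1,\dots,L_r,O_Y(Z)]=[Z\to X,L_1|_Z,\dots,L_r|_Z].
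\]
\item[(FGL)] For line bundles $L,M$ on $Y$ and $\eta=[\Id_Y,L_1,\dots,L_r]$,
\[
f_*\cn(L\otimes M)(\eta)=f_*F(\cn(L),\cn(M))(\eta).
\]
\end{itemize}

\begin{definition}[{\cite[Definitions~3.1, 3.4]{KP}}]\label{def:Omega}
Let $\sE_*(X)\subset\Omega_*(X)$ be the $\bL_*$-submodule generated by the differences
\[
[Y\to X,L_1,\dots,L_r]-[Y\to X,M_1,\dots,M_r],\qquad L_i\sim M_i.
\]
Put $\Omega_*^{\alg}(X)=\Omega_*(X)/\sE_*(X)$.
\end{definition}

In \cite{KP} this relation is inserted into the construction of $\Omega_*$ before tensoring with $\bL_*$. The quotient is the same, since tensor products are right exact.

\subsection{The groups $\omega_*^{\alg}$}
Let $(C,p,q)$ be a pointed curve. Let $(f,\pi)\colon Y\to X\times C$ be projective, with $Y\in\Sm_k$ of pure dimension. Suppose that the scheme-theoretic fibre $Y_p$ is a smooth divisor, and that $Y_q=B_1+B_2$ is a sum of two smooth divisors meeting transversally in $B_{12}$. Any of these may be empty. Put $\bP(\pi)=\bP(O\oplus O_Y(B_1)|_{B_{12}})$. The associated \emph{double-point relation} is
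\begin{equation}\label{eq:dpr}
[Y_p\to X]-[B_1\to X]-[B_2\to X]+[\bP(\pi)\to X].
\end{equation}

\begin{definition}[{\cite{LP}, \cite[Definition~4.3]{KP}}]
The group $\omega_*^{\alg}(X)$ is the free abelian group on the cycles $[Y\to X]$ without line bundles, modulo all relations \eqref{eq:dpr}. Using only $C=\bP^1$ gives the group $\omega_*(X)$.
\end{definition}

\subsection{Results on ordinary cobordism}
We make $\Z$ and $\Z[\beta^{\pm1}]$ into $\bL_*$-algebras by the formal group laws $u+v$ and $u+v-\beta uv$. Here $\beta$ has cohomological degree $-1$.

\begin{theorem}\label{thm:input}
Let $X\in\Sch_k$.

\emph{(a)} The operations above extend to make $\Omega_*$ the universal oriented Borel--Moore homology theory on $\Sch_k$, and $\Omega^*$ the universal oriented cohomology theory on $\Sm_k$ {\rm\cite[Theorems~7.1.1, 7.1.3]{LM}}.

\emph{(b)} For $Z\subset X$ closed, the localization sequence $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)\to0$ is exact {\rm\cite[Theorem~3.2.7]{LM}}.

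\emph{(c)} The natural map $\omega_*(X)\to\Omega_*(X)$ is an isomorphism {\rm\cite[Theorem~1]{LP}}. In particular, the cycles $[Y\to X]$ generate $\Omega_*(X)$ as a group.

\emph{(d)} Let $B_1,B_2$ be smooth divisors on $Y\in\Sm_k$ meeting transversally in $B_{12}$, with $O_Y(B_1+B_2)|_{B_{12}}$ trivial. Then
\[
c_1(O_Y(B_1+B_2))=[B_1\to Y]+[B_2\to Y]-[\bP(O\oplus O_Y(B_1)|_{B_{12}})\to Y]
\]
in $\Omega_*(Y)$ {\rm(\cite[Proposition~3.1.9]{LM}, \cite[Lemma~3.3]{LP})}.

\emph{(e)} The morphisms of theories given by \emph{(a)} induce isomorphisms
\[
\Omega_*(X)\otimes_{\bL_*}\Z\simeq\CH_*(X),\qquad
\Omega_*(X)\otimes_{\bL_*}\Z[\beta^{\pm1}]\simeq G_0(X)[\beta^{\pm1}].
\]
\end{theorem}

The first isomorphism in (e) is \cite[Theorem~4.5.1]{LM}. The second is due to Dai \cite{Dai} for schemes that embed in a smooth scheme, and was extended to all of $\Sch_k$ by Gonz\'alez and Karu \cite{GK}.

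\section{Comparison of $\Omega_*^{\alg}$ and $\omega_*^{\alg}$}\label{sec:comparison}

In this section we identify both theories with a single cokernel. For a pointed curve $(C,p,q)$ and $t\in C(k)$, define maps $\Omega_{*+1}(X\times C)\to\Omega_*(X)$ by
\[
\sigma_t=pr_{X*}\circ\cn(pr_C^*O_C(t)),\qquad\delta=\sigma_p-\sigma_q.
\]
On cycles, this reads
\begin{equation}\label{eq:sigma}
\sigma_t[(f,\pi)\colon Y\to X\times C,L_1,\dots,L_r]=[f,L_1,\dots,L_r,\pi^*O_C(t)].
\end{equation}
Let $\sI_*(X)\subset\Omega_*(X)$ be the sum of the images of $\delta$ over all pointed curves. By Theorem~\ref{thm:input}(c) for $X\times C$, it is generated as a group by the classes
\begin{equation}\label{eq:gen}
\begin{split}
\delta[(f,\pi)]&=[f,\pi^*O_C(p)]-[f,\pi^*O_C(q)]\\
&=f_*\pi^*\bigl(c_1(O_C(p))-c_1(O_C(q))\bigr).
\end{split}
\end{equation}

Let $\sD_*(X)\subset\Omega_*(X)$ be the subgroup generated by the classes \eqref{eq:dpr}. Theorem~\ref{thm:input}(c) gives $\omega_*^{\alg}(X)=\Omega_*(X)/\sD_*(X)$. This subgroup is an $\bL_*$-submodule. Indeed, $\bL_*$ acts through $\Omega_*(k)$, which is generated by smooth projective varieties $T$, and multiplying \eqref{eq:dpr} by $[T]$ gives the relation attached to $T\times Y$.

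\begin{theorem}\label{thm:comparison}
For $X\in\Sch_k$, we have $\sD_*(X)=\sI_*(X)=\sE_*(X)$. Hence $\omega_*^{\alg}(X)\simeq\Omega_*^{\alg}(X)$, and the following sequence is exact:
\begin{equation}\label{eq:pres}
\bigoplus_{(C,p,q)}\Omega_{*+1}(X\times C)\xrightarrow{\ \delta\ }\Omega_*(X)\to\Omega_*^{\alg}(X)\to0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: $\sD_*(X)\subset\sI_*(X)$.} In the situation of \eqref{eq:dpr}, we have $\pi^*O_C(p)=O_Y(Y_p)$ and $\pi^*O_C(q)=O_Y(B_1+B_2)$. The latter is trivial on $B_{12}$, which maps to the point $q$. By (Sect) and Theorem~\ref{thm:input}(d), the class \eqref{eq:dpr} equals \eqref{eq:gen}.

\emph{Step 2: $\sI_*(X)\subset\sE_*(X)$.} Let $\Delta\subset C\times C$ be the diagonal. The line bundle $(\pi\times\Id_C)^*O(\Delta)$ on $Y\times C$ restricts to $\pi^*O_C(t)$ on $Y\times\{t\}$. Thus $\pi^*O_C(p)\sim\pi^*O_C(q)$, and \eqref{eq:gen} lies in $\sE_*(X)$.

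\emph{Step 3: $\sE_*(X)\subset\sD_*(X)$.} In Definition~\ref{def:Omega} we may change one line bundle at a time, and regard the others as constant families. So $\sE_*(X)$ is generated over $\bL_*$ by the classes
\begin{equation}\label{eq:E}
f_*(i_p^*-i_q^*)\bigl(c_1(\sL_1)\cdots c_1(\sL_r)\bigr),
\end{equation}
where $[f\colon Y\to X]$ is a cycle, $(C,p,q)$ is a pointed curve, and the $\sL_j$ are line bundles on $Y\times C$.

Since $Y\times C$ is quasi-projective, each $\sL_j$ has the form $\mathcal{M}\otimes\mathcal{N}^{-1}$ with $\mathcal{M},\mathcal{N}$ very ample. If $\chi$ is the formal inverse for $F$, then $c_1(\sL_j)=F(c_1(\mathcal{M}),\chi(c_1(\mathcal{N})))$. By (Dim), this is a polynomial over $\bL_*$ in $c_1(\mathcal{M})$ and $c_1(\mathcal{N})$. The map $f_*(i_p^*-i_q^*)$ is $\bL_*$-linear and $\sD_*(X)$ is a submodule, so we may assume that every $\sL_j$ in \eqref{eq:E} is very ample.

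Put $Z^0=Y\times C$. As $k$ is infinite, Bertini's theorem lets us choose, successively for $j=1,\dots,r$, a section of $\sL_j$ that cuts out a smooth divisor on each of the three smooth schemes $Z^{j-1}$, $Z^{j-1}_p$ and $Z^{j-1}_q$. Empty divisors are allowed. Let $Z^j\subset Z^{j-1}$ be its zero scheme, and put $Z=Z^r$. Applying (Sect) $r$ times on each of the two fibres turns \eqref{eq:E} into
\[
[Z_p\to X]-[Z_q\to X].
\]
The map $Z\to X\times C$ is projective, and $Z_p,Z_q$ are smooth divisors on the smooth equidimensional scheme $Z$. This difference is therefore a relation \eqref{eq:dpr} with $B_2=\emptyset$.
\end{proof}

The two theories are thus the same quotient of $\Omega_*$, and the isomorphism respects every operation induced from $\Omega_*$.

\section{$\Omega_*^{\alg}$ as a universal oriented theory}\label{sec:OBM}

We now deduce Theorem~\ref{thm:main}(1)--(3) from the naturality of \eqref{eq:pres}. A morphism $g$ acts on its first term through $g\times\Id_C$, and a line bundle on $X$ acts through its pull-back to $X\times C$.

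\begin{lemma}\label{lem:natural}
The maps $\sigma_t$, and hence $\delta$, commute with projective push-forwards, Chern class operators, external product with a fixed class, and l.c.i.\ pull-backs.
\end{lemma}

\begin{proof}
The first three assertions are read off from \eqref{eq:sigma}. Let $g\colon X'\to X$ be l.c.i. The projection $pr_X\colon X\times C\to X$ is projective and flat, so (BM2) gives $g^*pr_{X*}=pr_{X'*}(g\times\Id_C)^*$. Together with \eqref{eq:c1pull}, this yields $g^*\sigma_t=\sigma_t(g\times\Id_C)^*$.
\end{proof}

\begin{proposition}\label{prop:OBM}
The operations of $\Omega_*$ descend to $\Omega_*^{\alg}$ and make it an oriented Borel--Moore homology theory. It satisfies localization and respects algebraic equivalence.
\end{proposition}

\begin{proof}
The operations descend by Lemma~\ref{lem:natural} and \eqref{eq:pres}. All identities between them, in particular (BM1)--(BM3), persist in the quotient. If $L\sim M$ on $X$, then $f^*L\sim f^*M$ for each $f\colon Y\to X$. So $\cn(L)=\cn(M)$ on $\Omega_*^{\alg}(X)$ by Definition~\ref{def:Omega}.

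Additivity, (EH) and (PB) each say that a certain map built from the operations is bijective. That map is bijective on the first two terms of \eqref{eq:pres}, by the same property of $\Omega_*$ over $X\times C$ and over $X$. It commutes with $\delta$, so it is bijective on the cokernel. Likewise, the localization sequences of $\Omega_*$ for $Z\times C\subset X\times C$ and for $Z\subset X$ give that of $\Omega_*^{\alg}$, because cokernels commute with cokernels.

It remains to check (CD). The coordinate flag $\bP^0\subset\dots\subset\bP^N$ decomposes $W=(\bP^N)^r$ into affine cells with closures $W_a=\bP^{a_1}\times\dots\times\bP^{a_r}$. The support of $E$ is a union of cells. Remove these one at a time, in order of decreasing dimension, and apply localization and (EH). This shows that the classes $[W_a\to E]$ with $W_a\subset E$ generate $\Omega_*^{\alg}(E)$ over $\Omega_*^{\alg}(k)$. By (Sect), their images in $\Omega_*^{\alg}(W)$ are the distinct monomials $\prod_ic_1(pr_i^*O(1))^{N-a_i}$. These are linearly independent over $\Omega_*^{\alg}(k)$ by (PB), so the push-forward is injective.
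\end{proof}

Restriction to $\Sm_k$ gives the oriented cohomology theory $\Omega^*_{\alg}$. This proves parts (1) and (2), and the next proposition is part (3).

\begin{proposition}
Let $A$ be an oriented Borel--Moore homology theory on $\Sch_k$, or an oriented cohomology theory on $\Sm_k$, that respects algebraic equivalence. Then there is a unique morphism of theories $\Omega^{\alg}\to A$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:input}(a), there is a unique morphism $\theta\colon\Omega\to A$. It sends a cycle $[f\colon Y\to X,L_1,\dots,L_r]$ to $f_*\cn(L_1)\cdots\cn(L_r)(1_Y)$. This makes sense in both settings, since $Y\in\Sm_k$. By the assumption on $A$, the map $\theta$ kills $\sE_*(X)$. As $\Omega\to\Omega^{\alg}$ is a surjective morphism of theories, the induced map $\Omega^{\alg}\to A$ is a morphism of theories and is the only one.
\end{proof}

\section{Chow groups, $K$-theory and finite coefficients}\label{sec:coeff}

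This last section treats changes of coefficients and completes the proof of Theorem~\ref{thm:main}.

\subsection{Chow groups and $K$-theory}
The formula defining $\sigma_t$ makes sense in every oriented Borel--Moore homology theory, and morphisms of theories commute with it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
In $\CH_*$ and in $G_0[\beta^{\pm1}]$ we have
\[
\cn(pr_C^*O_C(t))=i_{t*}i_t^*.
\]
For $\CH_*$ this is \cite[Proposition~2.6(b)]{Fulton}. In $G_0[\beta^{\pm1}]$, the map $i_t^*$ is the usual Gysin map times the unit $\beta^{-1}$. Both sides are then multiplication by $\beta^{-1}(1-[pr_C^*O_C(-t)])$, by the resolution
\[
0\to pr_C^*O_C(-t)\to O_{X\times C}\to O_{X\times\{t\}}\to0.
\]
Since $pr_X\circ i_t=\Id_X$, it follows that $\delta=i_p^*-i_q^*$ in both theories.

Now tensor \eqref{eq:pres} over $\bL_*$ with $\Z$ or with $\Z[\beta^{\pm1}]$. It remains exact. By Theorem~\ref{thm:input}(e), its first arrow becomes the sum of the maps $i_p^*-i_q^*$ for $\CH_*$ or for $G_0[\beta^{\pm1}]$. The cokernels are $\CH_*^{\alg}(X)$ and $G_0^{\rm semi}(X)[\beta^{\pm1}]$ by definition.
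\end{proof}

\subsection{Finite coefficients}
By Theorem~\ref{thm:comparison}, the map in part (5) is surjective, and it is injective exactly when $\sI_*(X)\subset m\,\Omega_*(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
On a smooth curve $C$, the product of two first Chern classes vanishes by (Dim). Hence $c_1\colon\Pic(C)\to\Omega^1(C)$ is additive by (FGL). If $O_C(p-q)\simeq M^{\otimes m}$, then the class \eqref{eq:gen} equals $m\,f_*\pi^*c_1(M)$. So the stated condition implies $\sI_*(X)\subset m\,\Omega_*(X)$ for all $X$.

Conversely, suppose that the map is an isomorphism for $X=C$. Tensoring with $\Z$ over $\bL_*$ and using part (4), we find that $\CH_0(C)/m\to\CH_0^{\alg}(C)/m$ is injective. The class $[p]-[q]=(i_p^*-i_q^*)[\Delta]$ maps to zero. It is therefore divisible by $m$ in $\CH_0(C)=\Pic(C)$.

Finally, multiplication by $m$ on the Jacobian of $C$ is an isogeny. If $k$ is algebraically closed, it is surjective on $k$-points, and the condition holds.
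\end{proof}

\begin{example}\label{ex:counter}
Let $C$ be an elliptic curve with origin $q$. An $m$-th root of $O_C(p-q)$ has degree zero, so it exists exactly when $p\in mC(k)$. By the proof above, the map $\Omega_*(C)\otimes\Z/m\to\Omega_*^{\alg}(C)\otimes\Z/m$ is not injective whenever $C(k)\neq mC(k)$.

For instance, let $k$ be any subfield of $\mathbb{R}$, let $C$ be the curve $y^2=x^3-x$, and let $p=(0,0)$. The group $C(\mathbb{R})$ has two components, so $2C(\mathbb{R})$ lies in the identity component $\{x\geq1\}\cup\{q\}$. Thus $p\notin2C(k)$, and injectivity fails for $m=2$. Over $\mathbb{Q}$, Mordell's theorem shows that it fails for every $m\geq2$ on any elliptic curve of positive rank.
\end{example}

\end{document}
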